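\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Scaling of the intervalley scattering rate in two dimensions in the presence of interactions and valley splitting in Si-MOSFETs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the intervalley scattering rate of a diffusive two-valley electron liquid is a scaling variable, and derive its renormalization group equations to first order in the resistance and to all orders in the interaction. The equations close when the variance of the long-wavelength random valley field is included. They predict that valley relaxation speeds up on cooling, by at least a factor of six as the triplet amplitude grows from $0.45$ to $1$, and that the effect appears in the parallel-field magnetoconductance.
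\end{abstract}

\maketitle

The renormalization group (RG) theory of the disordered electron liquid\,\cite{finkelstein,castellani84} accounts for the non-monotonic resistance of silicon inversion layers (MOSFETs) in terms of two scale-dependent quantities, the resistance and the triplet interaction amplitude\,\cite{punnoose02,anissimova,review26}. In Ref.\,\cite{source} the comparison with experiment was carried down to $0.2$\,K by introducing two more scales, the valley splitting $T_v$ and the intervalley scattering rate $T_\perp$. Both were fitted as constants of the sample. For the splitting this is legitimate, since the precession frequency of a conserved quantity is not renormalized. No conservation law protects $T_\perp$. Yet intervalley scattering enters the RG theory as a fixed cutoff\,\cite{punnoose09} or is left out\,\cite{bc,burmistrov19}. We show that it flows strongly, derive its scaling equations both above and below $T_v$, and calculate the magnetoconductance through which the flow can be measured.

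Let $\rho$ be the resistance in units of $\pi h/e^2$, $\gamma_2$ the triplet amplitude, and $\xi$ the logarithm of the inverse temperature ($\hbar=k_B=1$). For degenerate and distinct valleys it is known that\,\cite{punnoose02,punnoose09,bc}
\begin{subequations}\label{known}
\begin{align}
\frac{d\rho}{d\xi}&=\rho^2\left[1+2c-15f(\gamma_2)\right],\\
\frac{d\gamma_2}{d\xi}&=\frac{\rho}{2}(1+\gamma_2)^2,\qquad
\frac{d\ln z_s}{d\xi}=8\rho\gamma_2 .\label{knownb}
\end{align}
\end{subequations}
Here $f(\gamma)=(1+1/\gamma)\ln(1+\gamma)-1$, $z$ is the frequency renormalization, and $z_s=z(1+\gamma_2)$ is proportional to the spin and valley susceptibilities. The constant $c$ equals $1$ if cooperons are present and $0$ if they are suppressed. For $c=1$ the resistance has its maximum at $\gamma_2^*\approx0.45$. Below $T_v$ the density difference of the two split bands acquires its own amplitude $\gamma_v$. With $x=1+\gamma_2$, $y=1+\gamma_v$ and $d\theta=\rho\,d\xi/2$, the flow is then\,\cite{bc,punnoose09}
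\begin{equation}\label{knownsplit}
\frac{dx}{d\theta}=x(2x-y),\qquad \frac{dy}{d\theta}=y(8-6x-y),
\end{equation}
with $z_s\propto x/y$ and $x=y$ at $T_v$.

The interface of an $n$-(001) inversion layer produces a random potential $v_x(\mathbf r)\tau_x+v_y(\mathbf r)\tau_y$, where the Pauli matrices act on the valley index. Averaging over it adds two terms to the action of the nonlinear sigma model,
\begin{equation}\label{Sperp}
\begin{gathered}
S_\perp=\frac{\pi\nu}{8}\sum_{\tau=\tau_x,\tau_y}\int d^2r\,(uB-mA),\\
A=\Tr(\tau Q\tau Q),\qquad B=(\Tr\tau Q)^2 .
\end{gathered}
\end{equation}
Here $\nu$ is the density of states per spin and valley, and $\Tr$ runs over replicas, Matsubara frequencies, spin and valley. For a short-ranged potential without interactions, $m=u=1/\tau_\perp$. The term $A$ gives gaps $m$, $m$ and $2m$ to the three valley-triplet diffusons. The frequency enters the corresponding susceptibilities as $z_s\omega$, so the valley relaxation rate is
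\begin{equation}
T_\perp=m/z_s .
\end{equation}
The term $B$ describes the long-wavelength part of the random field. It opens no gap, and it does not appear in Refs.\,\cite{source,punnoose09}.

Our main result is that, for $T\gg T_v,T_\perp$,
\begin{subequations}\label{RG}
\begin{align}
\frac{dm}{d\xi}&=2\rho\left\{\left[8\ln(1+\gamma_2)+c\right]m+u\right\},\label{RGm}\\
\frac{du}{d\xi}&=2\rho\left\{8\gamma_2u+(1+c)(1+\gamma_2)^2m\right\}.\label{RGu}
\end{align}
\end{subequations}
For $T_\perp\ll T\ll T_v$ the variable $u$ drops out, and scattering between the split bands obeys
\begin{equation}\label{RGsplit}
\frac{dm}{d\xi}=2\rho\left[3\ln(1+\gamma_2)+\ln(1+\gamma_v)\right]m .
\end{equation}

Three remarks are in order. First, these equations have the same one-loop accuracy as Eqs.\,(\ref{known}) and (\ref{knownsplit}), and likewise omit the interaction in the Cooper channel. They are linear in $m$ and $u$, and apply until the gap stops the flow at $T\sim T_\perp$.

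Second, the initial $u$ is set by the mean square of the dressed potential at zero momentum transfer, and the initial $m$ by its average over the Fermi surface. Hence $u\geq m$ whenever forward scattering is the strongest, with equality for isotropic scattering.

The third remark concerns earlier work. Without interactions, $A$ and $B$ are among the operators whose dimensions were found by Wegner\,\cite{wegner}. Smooth magnetic disorder is known to generate spin-flip scattering\,\cite{ivanov}, and multifractality to amplify it\,\cite{zhang}. The idea that slow spin diffusion enhances relaxation in a random field goes back to the work on magnetic resonance in Si:P\,\cite{paalanen,ganlee}; this is the mechanism behind the term $u$ in Eq.\,(\ref{RGm}). The closest calculations are the renormalization of the D'yakonov-Perel' rate\,\cite{punnoose06}, which involves a different operator, and the one-loop study of magnetic impurities in Ref.\,\cite{repin}. To our knowledge, the closed equations (\ref{RG}) and (\ref{RGsplit}) are new.

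We derive them first for $c=0$. With the weight $e^{-S_0-S_\perp}$, the symmetric action is\,\cite{finkelstein,burmistrov19}
\begin{multline}
S_0=\pi\nu\int d^2r\Big[\frac D4\Tr(\nabla Q)^2-z\Tr\epsilon Q\\
+\frac{\pi Tz}{2}\sum_{\alpha,n,a}\gamma_a\Tr(VQ)\Tr(V^\dagger Q)\Big],
\end{multline}
where $Q^2=1$, $\rho=1/(8\pi^2\nu D)$ and $V=I_n^\alpha t_a$. The matrix $I_n^\alpha$ projects on replica $\alpha$ and raises the Matsubara frequency $\epsilon$ by $\omega=2\pi Tn$. The sixteen Hermitian spin-valley matrices obey $\tr t_at_b=\delta_{ab}$. All $\gamma_a$ equal $\gamma_2$ except for the singlet amplitude $\gamma_0$. This will drop out, so the Coulomb limit $\gamma_0\to-1$ is regular.

We take a uniform background $Q$ that differs from $\Lambda=\sgn\epsilon$ only in a slow window $|\epsilon|<\epsilon_0$, with $\Tr Q=0$. We expand along geodesics, $Q\to Q+W-\frac12QW^2$ with $\{W,Q\}=0$. The quadratic action is
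\begin{multline}\label{S2}
S_0^{(2)}=\pi\nu\int d^2r\Big[\frac D4\Tr(\nabla W)^2+\frac12\Tr\mathcal EW^2\\
+\frac{\pi Tz}{2}\sum_{\alpha,n,a}\gamma_a|\Tr VW|^2\Big],
\end{multline}
where $\mathcal E=\frac12\{z\epsilon-\Sigma,Q\}$, and
\begin{equation}
\Sigma=\pi Tz\sum_{\alpha,n,a}\gamma_aV\Tr(V^\dagger Q)
\end{equation}
is the molecular field of the background. The one-loop corrections to $A$ and $B$ are the averages of
\begin{equation}\label{AB2}
\begin{split}
A^{(2)}&=\Tr(\tau W\tau W)-\Tr(\tau Q\tau QW^2),\\
B^{(2)}&=(\Tr\tau W)^2-\Tr\tau Q\,\Tr(\tau QW^2).
\end{split}
\end{equation}
The propagator of $W$ is the sum of a free part, obtained by omitting the last term in Eq.\,(\ref{S2}), and a ladder part. We treat them in turn, dropping terms that are independent of $Q$ or vanish in the replica limit.

For the free part we write the propagator as an integral over a proper time $s$ and integrate over momenta. With $e_s=e^{-s\mathcal E}$, one obtains for any matrices $M$ and $N$
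\begin{subequations}\label{rules}
\begin{align}
\langle\Tr MW\Tr NW\rangle&=2\rho\int\frac{ds}{s}\big[\Tr(Me_sNe_s)\nonumber\\
&\qquad-\Tr(MQe_sNQe_s)\big],\label{rulea}\\
\langle\Tr(MWNW)\rangle&=2\rho\int\frac{ds}{s}\big[\Tr Me_s\Tr Ne_s\nonumber\\
&\qquad-\Tr MQe_s\Tr NQe_s\big].\label{ruleb}
\end{align}
\end{subequations}
The coefficient of $d\xi$ is the limit of the square bracket as $s\to0$. In Eq.\,(\ref{rulea}) the frequencies outside the slow window cancel, and we may put $e_s=1$. In Eq.\,(\ref{ruleb}) they do not cancel. At large frequencies $\mathcal E=z|\epsilon|-\Sigma\sgn\epsilon$, and $s\sum_\epsilon e^{-sz|\epsilon|}\to1/(\pi Tz)$. The first order in the static part $\Sigma_0^\alpha$ of the molecular field therefore survives:
\begin{equation}\label{anomaly}
\Tr\tau Qe_s\to\Tr\tau Q+\sum_\alpha\frac{\tr\tau\Sigma_0^\alpha}{\pi Tz}=(1+\gamma_2)\Tr\tau Q .
\end{equation}
Higher orders in $\Sigma$ vanish with $s$. In the same way $\Tr Qe_s\to(1+\gamma_0)\Tr Q=0$, and $\Tr\tau e_s\to0$ because positive and negative frequencies cancel. The part of $\Tr e_s$ that survives is proportional to the number of replicas. Thus only the first term in each line of Eq.\,(\ref{AB2}) contributes, and
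\begin{equation}\label{free}
\delta_1A=-2\rho(1+\gamma_2)^2B\,d\xi,\qquad \delta_1B=-2\rho A\,d\xi .
\end{equation}

In the ladder part, slow frequency transfers give convergent integrals $\int d^2q/q^4$, so we need only $\omega\gg\epsilon_0$. Let $P_\pm=(1\pm Q)/2$. For such transfers $P_-VP_+=0$, and each vertex $V$ couples to a single direction,
\begin{equation}
W=\eta v+\eta^*v^\dagger,\qquad v=P_+VP_-=-\tfrac12[V,Q].
\end{equation}
To leading order in $1/n$, $\Tr v^\dagger v=n$, and the ladder changes $z\omega$ into $z(1+\gamma_a)\omega$ along this direction. The extra variance of $\eta$ is
\begin{multline}\label{variance}
\frac{2}{\pi\nu n}\int\!\frac{d^2q}{(2\pi)^2}\left[\frac1{Dq^2+z(1+\gamma_a)\omega}-\frac1{Dq^2+z\omega}\right]\\
=-\frac{4\rho}{n}\ln(1+\gamma_a).
\end{multline}
Since $\sum_n1/n$ gives $d\xi$, we need the part of $A^{(2)}$ that is of order $n^0$.

There is also a part of order $n$, which could combine with relative corrections of order $1/n$ to Eq.\,(\ref{variance}). It equals $n$ times a background-independent matrix proportional to $\tr([\tau,t_a][\tau,t_b])$, which is symmetric in $a,b$. The corrections have two sources. One is the norm,
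\begin{equation}
\Tr v_a^\dagger v_b=n\delta_{ab}-\tfrac12\Tr\left([t_a,t_b]I_0^\alpha Q\right).
\end{equation}
The other is the commutator with $\Sigma_0^\alpha$ in the free propagator. Both are antisymmetric in $a,b$. Both also commute with the matrix of the amplitudes $\gamma_a$, which is invariant under the symmetry group. They therefore vanish when contracted with the symmetric matrix. The remaining corrections come from frequency pairs with one member near the slow window, or from the mixing of different transfers, and are of relative order $1/n^2$.

The part of order $n^0$ is found by regarding $W$ as a rotation, as in the gauge treatment of the zero-bias anomaly\,\cite{kamenev}. We have $W=i[X,Q]$ with $X=\frac i2(\eta V-\eta^*V^\dagger)$. The $|\eta|^2$ term in $e^{iX}Qe^{-iX}$ is
\begin{equation}\label{second}
-\tfrac18|\eta|^2\left(\{\{V,V^\dagger\},Q\}-2VQV^\dagger-2V^\dagger QV\right).
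\end{equation}
After summation over $\alpha$ and $a$ with the weights (\ref{variance}), $\{V,V^\dagger\}$ is a multiple of unity. The matrix $VQV^\dagger+V^\dagger QV$ vanishes in the slow window, where its two terms have opposite signs, and it commutes with $\Lambda$ outside. Hence the sum of the terms (\ref{second}) commutes with $Q$, and the constraint $Q^2=1$ forces it to equal the average of $-\frac12QW^2$. We may therefore leave $Q$ fixed and rotate $\tau$ instead,
\begin{equation}
\tau\to\tau-i[X,\tau]-\tfrac12[X,[X,\tau]].
\end{equation}
The product of the two first-order terms in $A$ is proportional to $\Tr([V,\tau]Q[V^\dagger,\tau]Q)$, which is independent of $Q$. Indeed, its part quadratic in $Q-\Lambda$ vanishes for $\omega>2\epsilon_0$, and its two linear parts, $\pm\Tr\{[t_a,\tau]^2I_0^\alpha(Q-\Lambda)\}$, cancel. The double commutator gives
\begin{equation}\label{ladder}
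\begin{gathered}
\delta_2A=2\rho\,\Tr(\mathcal CQ\tau Q)\,d\xi,\\
\mathcal C=\sum_a\ln(1+\gamma_a)\,[t_a,[t_a,\tau]].
\end{gathered}
\end{equation}
The singlet commutes with $\tau$ and drops out. Completeness of the $t_a$ gives $\mathcal C=8\ln(1+\gamma_2)\,\tau$.

In $B^{(2)}$ the term $(\Tr\tau W)^2$ has no ladder logarithm, because $\Tr\tau v=0$. The other term renormalizes each factor $\Tr\tau Q$ separately. A uniform field couples to $z_s\Tr\tau Q$\,\cite{finkelstein,bc}, so Eq.\,(\ref{knownb}) gives
\begin{equation}\label{deltaB}
\delta_2B=16\rho\gamma_2B\,d\xi .
\end{equation}
Inserting Eqs.\,(\ref{free}), (\ref{ladder}) and (\ref{deltaB}) into $uB-mA$ yields Eqs.\,(\ref{RG}) with $c=0$.

Cooperons double the matrix $Q$ and impose self-duality, $Q=\bar Q$; each trace in the action is then halved. An SU(4) rotation makes $\tau$ real, and we write $W=(W'+\bar W')/2$, where $W'$ is unconstrained and has twice the previous variance. The average of $(\Tr\tau W)^2$ is now twice the right side of Eq.\,(\ref{rulea}). The average of $\Tr(\tau W\tau W)$ is the right side of Eq.\,(\ref{ruleb}) minus that of Eq.\,(\ref{rulea}), the latter coming from the contraction of $W'$ with $\bar W'$. In terms of the halved traces, $\delta_1B$ is unchanged and
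\begin{equation}
\delta_1A=\left[2\rho A-4\rho(1+\gamma_2)^2B\right]d\xi .
\end{equation}
The ladder contains only diffusons and is unaffected. This gives the terms with $c$ in Eqs.\,(\ref{RG}).

Below $T_v$, both $Q$ and $W$ are diagonal in the band index, while $\tau$ connects the bands. Then $B=0$, and $\delta_1A=0$ because the free fluctuations in the two bands are independent. Equation (\ref{ladder}) still holds, with the sum restricted to the band-diagonal generators. With $\tau_z$ labeling the bands, only $\sigma_j\tau_z/2$ ($j=1,2,3$) and $\tau_z/2$ fail to commute with $\tau$. Each has a double commutator equal to $\tau$. Hence $\mathcal C=[3\ln(1+\gamma_2)+\ln(1+\gamma_v)]\tau$, which gives Eq.\,(\ref{RGsplit}).

The calculation can be checked in three ways. (i) At $\gamma_2=0$ the eigenvalues of Eqs.\,(\ref{RG}) are $\pm2\rho$ for $c=0$, and $4\rho$, $-2\rho$ for $c=1$. These are the one-loop exponents of the unitary and orthogonal ensembles\,\cite{wegner}.

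(ii) By the golden rule, the gap is proportional to the coefficient of $|\omega|$ in the local valley susceptibility. For free electrons this term is $-\pi\nu^2|\omega|$. The diffusive susceptibility $\nu z_sDq^2/(Dq^2+z_s|\omega|)$, integrated over momenta, adds a fraction $2\rho z_s^2\,d\xi$ of it. Since $u$ contains the vertex factor $z_s^2$, this is the last term in Eq.\,(\ref{RGm}).

(iii) Equation (\ref{deltaB}) also follows directly from Eq.\,(\ref{S2}), which confirms that no rescaling of $Q$ has been missed. Take a background diagonal in the spin-valley index $i$, equal to $\sgn(\epsilon+\pi Tp_i)$ in one replica, with even integers $p_i$ summing to zero. Add $-\pi\nu\Tr hQ$ to the action density, with $h$ diagonal and traceless, and let $p_{ij}=p_i-p_j$ and $h_{ij}=h_i-h_j$. The channel $ij$ contains exactly $n+p_{ij}/2$ degenerate frequency pairs, so its ladder adds
\begin{equation}
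\ln\frac{Dq^2+z_s\omega+h_{ij}}{Dq^2+z\omega+h_{ij}-\pi Tz\gamma_2p_{ij}}
\end{equation}
to the action. We sum the part bilinear in $h$ and $p$ over $q$, $n>0$ and $i,j$, using $\sum_{ij}h_{ij}p_{ij}=8\Tr hQ$. The result is $-\pi\nu(8\rho\gamma_2\,d\xi)\Tr hQ$, as required.

We turn to the consequences. Because $\rho\,d\xi=2dx/x^2$, the resistance drops out of Eqs.\,(\ref{RG}) when $\gamma_2$ is used as the scale. With $w=u/m$ and $\phi=\gamma_2-\ln x\geq0$, they become
\begin{subequations}
\begin{align}
\frac{dw}{dx}&=\frac4{x^2}\left[(1+c)x^2+(8\phi-c)w-w^2\right],\label{riccati}\\
\frac{d\ln T_\perp}{dx}&=\frac4{x^2}\left[4\ln x+c+w-4\phi\right].\label{Tperp}
\end{align}
\end{subequations}
Consider a flow that starts with $0\leq\gamma_2\leq\gamma_2^*$ and $w\geq1$. Initially $4\phi<1$. On the line $w=1$ the bracket in Eq.\,(\ref{riccati}) equals $(1+c)(x^2-1)+8\phi\geq0$. On the line $w=4\phi$ it is at least $(1+c)x^2-c/4\geq x^2$, so that $dw/dx\geq4>4\,d\phi/dx$. Neither line can be crossed, and $w\geq\max(1,4\phi)$ throughout. By Eq.\,(\ref{Tperp}), \emph{the valley relaxation rate increases monotonically on cooling} as long as the valleys are degenerate and distinct.

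The increase is large. Using $w\geq1$ in Eq.\,(\ref{Tperp}) and integrating from $x_0$ to $x$, we obtain
\begin{equation}\label{bound}
\frac{T_\perp(x)}{T_\perp(x_0)}\geq\frac{F(x)}{F(x_0)},\quad
F=x^{-16-32/x}e^{-(52+4c)/x}.
\end{equation}
Between $\gamma_2=0.45$ and $\gamma_2=1$ the rate grows by at least a factor of $6.2$ for $c=0$, and $13$ for $c=1$. Had $m$ been constant, it would have \emph{fallen} by a factor of $8.3$, since $z_s\propto x^{16}e^{16/x}$. The growth exceeds the whole ratio $T_v/T_\perp\approx2.5$ fitted in Ref.\,\cite{source}.

The increase is also universal, apart from a transient. For two positive solutions of Eq.\,(\ref{riccati}), $\delta=\ln(w_1/w_2)$ satisfies
\begin{equation}
\frac{d\delta}{dx}=-\frac4{x^2}(w_1-w_2)\left[1+\frac{(1+c)x^2}{w_1w_2}\right].
\end{equation}
Since $|w_1-w_2|\geq|\delta|\sqrt{w_1w_2}$, the inequality of the arithmetic and geometric means gives $d\ln|\delta|/dx\leq-8/x$. The initial ratio $u/m$ is thus forgotten at least as fast as $(1+\gamma_2)^{-8}$, and $T_\perp$ approaches a universal function of $\gamma_2$ times one constant of the sample. At large $x$, Eq.\,(\ref{riccati}) drives $w/x$ to the positive root of $4\lambda^2-31\lambda-4(1+c)=0$. Equation (\ref{Tperp}) then gives
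\begin{equation}
T_\perp\propto(1+\gamma_2)^\zeta,\qquad \zeta=\tfrac12\left(\sqrt{1025+64c}-1\right).
\end{equation}
Thus $\zeta\approx15.5$ for $c=0$ and $\zeta=16$ for $c=1$. In the latter case the rate is asymptotically proportional to the susceptibility. Since $T_v$ does not flow, the temperature range in which the valleys are split but distinct is narrower than the bare parameters suggest, and may be absent.

The outcome is different if the splitting takes effect first, at $x=x_v>1$. Measuring $\theta$ from this point, Eqs.\,(\ref{knownsplit}) give
\begin{equation}
\frac{d\ln(x/y)}{d\theta}=8(x-1),\qquad \frac{d\ln(x^3y)}{d\theta}=8-4y .
\end{equation}
Hence $x\geq y$ and $dx/d\theta\geq x^2$, so the flow ends at $\theta\leq1/x_v$. The product $x^3y$ stays above $1$, because it can decrease only when $x\geq y>2$. It also stays below $x_v^4e^{8\theta}$. Equation (\ref{RGsplit}) reads $d\ln m/d\theta=4\ln(x^3y)$, so $m$ keeps growing, but only by a bounded factor:
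\begin{equation}
0\leq\ln\frac{m}{m(T_v)}\leq\frac{16\ln x_v}{x_v}+\frac{16}{x_v^2}.
\end{equation}
The splitting removes the operator $B$, and with it the unbounded growth of $m$.

In $\rho(T)$ the flow of $T_\perp$ only displaces a crossover. In the parallel-field magnetoconductance it is an effect of leading order. A triplet mode with gap $\mu$ contributes the standard correction\,\cite{aa,castellani98}, which we write as a sum over the poles of the thermal factor:
\begin{equation}
\begin{gathered}
\delta\sigma(\mu)=-\frac{e^2}{\pi h}\,2\pi T\sum_{n>0}\omega\frac{\partial J}{\partial\omega},\\
J=\int_0^\infty\frac{z\gamma_2\,E\,dE}{(E+a_1)^2(E+a_2)}
=\frac1\omega\left[\frac{a_2\ln(a_2/a_1)}{a_2-a_1}-1\right].
\end{gathered}
\end{equation}
Here $a_1=z\omega+\mu$ and $a_2=z_s\omega+\mu$. A parallel field, measured by the ratio $b$ of the Zeeman energy to $T$, shifts the gaps of two spin modes in each of the four valley channels by $\pm iz_sTb$. Expanding to second order and using $\partial_\mu^2J=z\gamma_2/(a_1^2a_2)$, we find
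\begin{equation}\label{MC}
\Delta\sigma=-\frac{3\zeta(3)}{4\pi^2}\frac{e^2}{\pi h}K\gamma_2(1+\gamma_2)b^2,
\end{equation}
where $\zeta(n)$ is the Riemann function, $K=1+\sum_{j=1}^3\kappa(\beta_j)$, and
\begin{equation}\label{kappa}
\kappa(\beta)=\frac1{3\zeta(3)}\sum_{n=1}^\infty\frac{n\,[3n+(2+x)\beta]}{(n+x\beta)^3(n+\beta)^2}.
\end{equation}
The $\beta_j=\mu_j/(2\pi Tz_s)$ are the reduced gaps of the valley triplet. For a splitting along $\tau_z$, as in Ref.\,\cite{punnoose09}, $2\pi T\beta_j$ takes the values $2T_\perp$ and $T_\perp\pm iT_v$. For a splitting in the plane of the random field the values are $T_\perp$ and $\frac32T_\perp\pm(\frac14T_\perp^2-T_v^2)^{1/2}$. A single amplitude suffices in Eq.\,(\ref{MC}) to leading order in $\rho$. The amplitude $\gamma_v$ belongs to a spin-singlet mode, which does not respond to the field, and any other amplitude departs from $\gamma_2$ only after its mode is gapped.

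Since $3\zeta(3)/4\pi^2=0.091$, $\kappa(0)=1$ and $\kappa(\infty)=0$, Eq.\,(\ref{MC}) contains the three steps $K=4,2,1$ of Ref.\,\cite{source} as limits. At high temperatures, for either orientation of the splitting,
\begin{equation}\label{Khigh}
K\simeq4-\frac{8\zeta(4)}{3\pi\zeta(3)}(3+2\gamma_2)\frac{T_\perp}{T}.
\end{equation}
The numerical coefficient is $0.76$, and $T_v$ enters only at second order. This provides a direct test. The measured $\rho(T)$ fixes $\gamma_2(T)$ through Eq.\,(\ref{knownb}), the slope of $\Delta\sigma(b^2)$ gives $K$, and Eqs.\,(\ref{kappa}) or (\ref{Khigh}) give $T_\perp$. The rate so obtained should rise with $\gamma_2$ in accordance with Eqs.\,(\ref{Tperp}) and (\ref{bound}), which contain no adjustable coefficient.

We have not reanalyzed the data. The sample of Ref.\,\cite{source} has $\rho_{\max}=0.4$, where higher loops may change the numbers, as they may in Eqs.\,(\ref{known}). Within the one-loop theory, however, the value $T_\perp\approx0.2$\,K fitted there is a renormalized rate. It need not coincide with rates measured at higher densities\,\cite{kuntsevich}, where the renormalization is weak.

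In summary, intervalley scattering obeys scaling equations of its own, in which the diffuson gap mixes with the variance of the random valley field. Together with the known flow of $\rho$ and the amplitudes, they replace the constant cutoff $T_\perp$ by a calculable function of temperature that can be extracted from the magnetoconductance.

\begin{thebibliography}{99}

\bibitem{finkelstein} A.~M. Finkel'stein, Z. Phys. B \textbf{56}, 189 (1984); Sov. Sci. Rev. A, Phys. Rev. \textbf{14}, 1 (1990).

\bibitem{castellani84} C. Castellani, C. Di Castro, P.~A. Lee, and M. Ma, Phys. Rev. B \textbf{30}, 527 (1984).

\bibitem{punnoose02} A. Punnoose and A.~M. Finkel'stein, Phys. Rev. Lett. \textbf{88}, 016802 (2002).

\bibitem{anissimova} S. Anissimova, S.~V. Kravchenko, A. Punnoose, A.~M. Finkel'stein, and T.~M. Klapwijk, Nature Physics \textbf{3}, 707 (2007).

\bibitem{review26} S.~V. Kravchenko, V.~M. Pudalov, and A.~A. Shashkin, arXiv:2611.08677.

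\bibitem{source} A. Punnoose, A.~M. Finkel'stein, A. Mokashi, and S.~V. Kravchenko, arXiv:0910.5510.

\bibitem{punnoose09} A. Punnoose, arXiv:0910.0037.

\bibitem{bc} I.~S. Burmistrov and N.~M. Chtchelkatchev, Phys. Rev. B \textbf{77}, 195319 (2008).

\bibitem{burmistrov19} I.~S. Burmistrov, arXiv:1901.10412.

\bibitem{wegner} F. Wegner, Z. Phys. B \textbf{36}, 209 (1980).

\bibitem{ivanov} D.~A. Ivanov, Ya.~V. Fominov, M.~A. Skvortsov, and P.~M. Ostrovsky, arXiv:0907.0113.

\bibitem{zhang} X. Zhang, M.~S. Foster, and M. M\"uller, arXiv:2608.28739.

\bibitem{paalanen} M.~A. Paalanen, S. Sachdev, R.~N. Bhatt, and A.~E. Ruckenstein, Phys. Rev. Lett. \textbf{57}, 2061 (1986); S. Sachdev and R.~N. Bhatt, J. Appl. Phys. \textbf{61}, 4366 (1987).

\bibitem{ganlee} Z.-Z. Gan and P.~A. Lee, Phys. Rev. B \textbf{33}, 3595 (1986).

\bibitem{punnoose06} A. Punnoose and A.~M. Finkel'stein, Phys. Rev. Lett. \textbf{96}, 057202 (2006).

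\bibitem{repin} I.~S. Burmistrov and E.~V. Repin, arXiv:1804.04695.

\bibitem{kamenev} A. Kamenev and A. Andreev, Phys. Rev. B \textbf{60}, 2218 (1999).

\bibitem{aa} B.~L. Altshuler and A.~G. Aronov, in \emph{Electron-Electron Interactions in Disordered Systems} (North-Holland, Amsterdam, 1985), p.~1; P.~A. Lee and T.~V. Ramakrishnan, Phys. Rev. B \textbf{26}, 4009 (1982).

\bibitem{castellani98} C. Castellani, C. Di Castro, and P.~A. Lee, Phys. Rev. B \textbf{57}, R9381 (1998).

\bibitem{kuntsevich} A.~Yu. Kuntsevich, N.~N. Klimov, S.~A. Tarasenko, N.~S. Averkiev, V.~M. Pudalov, H. Kojima, and M.~E. Gershenson, Phys. Rev. B \textbf{75}, 195330 (2007).

\end{thebibliography}

\end{document}
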